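# Packing dimension profiles from three kernel inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angelini proved that the quasi-Hausdorff dimension of a measure is the exact threshold for its packing dimension profiles to be maximal. He also improved the Falconer–Mattila lower bound for these profiles. We give short, self-contained proofs of both theorems. The first follows from two pointwise inequalities between kernels and needs no estimate for the growth of balls. The second follows from one more pointwise inequality and a lemma proved by Tonelli's theorem. The argument also sharpens the quantitative form of the threshold theorem, replacing an arithmetic mean by a harmonic mean.

## 1. Introduction

### Definitions

Throughout, $\mu$ is a Borel probability measure on $\mathbb R^n$, not necessarily of compact support. Balls are closed, "a.e." refers to $\mu$, and $\sup\emptyset=0$. We use the standard local descriptions of the Hausdorff and packing dimensions of $\mu$ (see [7]):

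$$
\begin{aligned}
d_H=\dim_H\mu&=\sup\Big\{t\ge0:\ \limsup_{r\to0}r^{-t}\mu(B(x,r))=0\text{ for a.e. }x\Big\},\\
P=\dim_P\mu&=\sup\Big\{t\ge0:\ \liminf_{r\to0}r^{-t}\mu(B(x,r))=0\text{ for a.e. }x\Big\}.
\end{aligned}
$$

The Assouad dimension $\dim_AK$ of $K\subset\mathbb R^n$ is the infimum of those $\gamma\ge 0$ for which there is a constant $C$ such that, for all $y\in K$ and $0<\rho<R$, the set $K\cap B(y,R)$ can be covered by at most $C(R/\rho)^\gamma$ balls of radius $\rho$. It is at most $n$.

Let $0<\theta\le1$. For $0<r<1$ we always write $\delta=r^\theta$. For $s>0$ and $0\le t\le n$, define two kernels on $[0,\infty)$, both equal to $1$ at $u=0$:

$$k^s_r(u)=\min\{1,(r/u)^s\},$$

$$
\phi^t_r(u)=\min\{1,\ r^tu^{-t},\ r^t\delta^{n-t}u^{-n}\}=
\begin{cases}
1,&u\le r,\\
(r/u)^t,&r<u\le\delta,\\
(r/\delta)^t(\delta/u)^n,&u>\delta.
\end{cases}
$$

We also use the first kernel with $r=1$. The second is the kernel of Burrell, Falconer and Fraser [4]. Their potentials are

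$$F_s(x,r)=\int k^s_r(|x-y|)\,d\mu(y),\qquad \Phi_t(x,r)=\int\phi^t_r(|x-y|)\,d\mu(y).$$

The *packing dimension profiles* of Falconer and Howroyd [6] and the *packing intermediate dimensions* of Angelini [1, 3] are

$$
\begin{aligned}
\dim_P^s\mu&=\sup\Big\{\beta\ge0:\ \liminf_{r\to0}r^{-\beta}F_s(x,r)=0\text{ for a.e. }x\Big\},\\
P_\theta=\dim_{P,\theta}\mu&=\sup\Big\{t\in[0,n]:\ \liminf_{r\to0}r^{-t}\Phi_t(x,r)=0\text{ for a.e. }x\Big\}.
\end{aligned}
$$

The kernel $\phi^t_r$ is nonincreasing in $\theta$, so $P_\theta$ is nondecreasing. The *quasi-Hausdorff dimension* is $\dim_{qH}\mu=\lim_{\theta\to0}P_\theta=\inf_\theta P_\theta$.

The profiles compute the dimensions of typical images. The projection of $\mu$ onto almost every $m$-dimensional subspace has packing dimension $\dim_P^m\mu$ [6]. The image of $\mu$ under an index-$\alpha$ fractional Brownian motion into $\mathbb R^m$ almost surely has packing dimension $\alpha^{-1}\dim_P^{\alpha m}\mu$ [9]. See [3, Theorem 6.6] for more general random Hölder maps. These identities motivate the theorems below but are not used in their proofs.

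### The theorems

**Theorem A.** *Let $0<s\le n$ and $0<\theta\le1$, and put $p=\min\{s,P_\theta\}$. Then*

$$
(1-\theta)p\ \le\ \min\{P_\theta,(1-\theta)s\}\ \le\ \dim_P^s\mu\ \le\ \frac{sp}{\theta s+(1-\theta)p}\ \le\ (1-\theta)s+\theta p. \tag{1}
$$

*Moreover, $\min\{s,\dim_{qH}\mu\}\le\dim_P^s\mu\le\min\{s,P\}$, and*

$$\dim_P^s\mu=s\iff s\le\dim_{qH}\mu .$$

**Theorem B.** *Let $d_H<s\le n$, and let $N$ be any number with $\dim_A(\operatorname{supp}\mu)\le N\le n$. Then*

$$
\dim_P^s\mu\ \ge\ \sup_{0<\theta\le1}\min\Big\{P_\theta,\ \frac{sP_\theta(N-d_H)}{P_\theta(N-d_H)+\theta(s-d_H)(N-P_\theta)}\Big\}. \tag{2}
$$

*If $N=d_H$, then $P_\theta=d_H$ for all $\theta$, and the right side is read as $d_H$.*

### Previous results

Theorem A, with the two outermost bounds in (1), is Angelini's [3, Theorem 5.1]. Theorem B is [3, Theorem 5.7], where $N=\dim_A(\operatorname{supp}\mu)$ if the support is compact and $N=n$ otherwise. These are the two main results of [3].

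For integer $s$ and $N=n$, the term $\theta=1$ in (2) is the projection bound of Falconer and Mattila [7, Theorem 3.3]. Earlier forms of the threshold theorem were proved using projections in [1] and Hölder images in [2].

The simplest previous proofs that I know are those in [3].

- The upper bound in the threshold theorem is deduced from a characterisation of $P_\theta$ by windows of scales [3, Theorem 4.3]. That characterisation uses the Falconer–Mattila estimate for the growth of balls and a four-part splitting of an integral.
- For Theorem B, the support is embedded in a specially constructed Ahlfors regular set [3, Lemma 3.2]. This is used to prove a two-scale growth estimate [3, Lemma 3.3]. The potential is then split into five blocks, with two regimes, in one case, and into four blocks in another [3, Proposition 5.4].

There are related results for other dimensions. Zhang [11] proved the analogue of the harmonic-mean bound in (1) for box dimension profiles and intermediate dimensions of sets. Zang, Zhao, Zhao and Zhou [10] proved two-scale potential estimates for Minkowski-type intermediate dimensions of measures. In their setting, the growth of balls is controlled by the quasi-Assouad dimension of the measure itself.

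### What is new

The main contribution is the proofs.

- The upper bound in Theorem A becomes a one-line comparison of kernels, obtained by evaluating them at different scales. Neither the window characterisation nor a growth estimate is needed. The easy lower bound is still proved by Angelini's comparison.
- In Theorem B, the single pointwise inequality (5) replaces the block decomposition. A direct application of Tonelli's theorem (Lemma 1) replaces the regular set and the two-scale growth estimate.

The statements also improve slightly. The inner bounds in (1) are sharper than the outer ones, and Theorem B allows $N=\dim_A(\operatorname{supp}\mu)$ for unbounded supports. Section 4 recovers the window characterisation and the universal lower bound of [3] as by-products. The proofs use only the definitions above and basic integration theory.

## 2. Proof of Theorem A

Put $L(r)=(\log_2(2/r))^2$. We record three immediate consequences of the definitions.

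**(a)** If $0\le t<P_\theta$, then for a.e. $x$ there are arbitrarily small $r$ with $\Phi_t(x,r)\le r^t$. Indeed, each of the three branches of $r^{-t}\phi^t_r$ is nondecreasing in $t$.

**(b)** If for a.e. $x$ there is $C_x$ such that $F_s(x,h)\le C_xL(h)h^\beta$ for arbitrarily small $h$, then $\dim_P^s\mu\ge\beta$.

**(c)** For $r\le1$ we have $F_s(x,r)\ge r^sF_s(x,1)$, where $F_s(x,1)>0$. Also, $F_s(x,r)$ and $\Phi_t(x,r)$ are at least $\mu(B(x,r))$. Hence $\dim_P^s\mu\le\min\{s,P\}$ and $P_\theta\le P$.

Now let $0<t\le s$ and $0<r<1$, and define $h$ by $h^s=r^t\delta^{s-t}$. We claim that

$$
k^s_r\le\phi^t_r+r^{(1-\theta)s}\qquad\text{and}\qquad \phi^t_r\le k^s_h. \tag{3}
$$

For the first inequality, $k^s_r\le k^t_r=\phi^t_r$ on $[0,\delta]$, while $k^s_r\le(r/\delta)^s$ on $(\delta,\infty)$. For the second, $\phi^t_r\le1$ and, because $t\le s\le n$,

$$\phi^t_r(u)\le(r/\delta)^t\min\{(\delta/u)^t,(\delta/u)^n\}\le(r/\delta)^t(\delta/u)^s=(h/u)^s .$$

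*Lower bound.* We may assume $p>0$. For $0<t<p$, integrate the first inequality in (3). By (a) and (b), $\dim_P^s\mu\ge\min\{t,(1-\theta)s\}$. Letting $t\uparrow p$ gives the second inequality in (1). The first is trivial.

*Upper bound.* If $p=s$, use (c). Otherwise $p=P_\theta$, and we take $t$ with $P_\theta<t\le s$. Put $\beta=st/(\theta s+(1-\theta)t)$, so that $h^\beta=r^t$. The second inequality in (3) gives

$$r^{-t}\Phi_t(x,r)\le h^{-\beta}F_s(x,h).$$

Since $h$ is a fixed positive power of $r$, the inequality $\beta<\dim_P^s\mu$ would force $t\le P_\theta$. Hence $\dim_P^s\mu\le\beta$, and letting $t\downarrow p$ gives the third inequality in (1). The fourth is the inequality between the weighted harmonic and arithmetic means of $s$ and $p$.

*The threshold.* Letting $\theta\to0$ in the lower bound gives $\dim_P^s\mu\ge\min\{s,\dim_{qH}\mu\}$. Together with (c), this shows that $\dim_P^s\mu=s$ when $s\le\dim_{qH}\mu$. If $s>\dim_{qH}\mu$, then $p<s$ for some $\theta$, and (1) gives $\dim_P^s\mu<s$. ∎

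## 3. Proof of Theorem B

The next lemma plays the role of the growth estimates in [7] and [3, Lemma 3.3]. It rests on the familiar device of bounding $\int d\mu(x)/\mu(B(x,r))$ by a covering number, as used for example in [8, Chapter 5].

**Lemma 1.** *Let $\lambda>\dim_A(\operatorname{supp}\mu)$. For a.e. $x$ there is $C_x<\infty$ such that*

$$F_\lambda(x,r)\le C_x\,L(r)\,\mu(B(x,r))\qquad\text{for all }0<r\le1 .$$

*Proof.* Let $K=\operatorname{supp}\mu$ and fix $\gamma$ with $\dim_AK<\gamma<\lambda$. For $y\in K$ and an integer $j\ge0$, cover $K\cap B(y,2^jr)$ by at most $C2^{j\gamma}$ balls of radius $r/2$. Each such ball $A$ lies in $B(x,r)$ for every $x\in A$, so $\int_Ad\mu(x)/\mu(B(x,r))\le1$.

Since $k^\lambda_r\le2^\lambda\sum_{j\ge0}2^{-j\lambda}\mathbf 1_{[0,2^jr]}$, Tonelli's theorem gives

$$
\int\frac{F_\lambda(x,r)}{\mu(B(x,r))}\,d\mu(x)
\le2^\lambda\sum_{j\ge0}2^{-j\lambda}\int\!\!\int_{B(y,2^jr)}\frac{d\mu(x)}{\mu(B(x,r))}\,d\mu(y)
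\le2^\lambda C\sum_{j\ge0}2^{j(\gamma-\lambda)} .
$$

The right side is finite and independent of $r$. Therefore

$$S(x)=\sum_{i\ge1}\frac1{i^2}\,\frac{F_\lambda(x,2^{-i})}{\mu(B(x,2^{-i}))}$$

is integrable, and hence finite a.e. If $2^{-i}<r\le2^{1-i}$, then $i^2\le L(r)$, and so

$$F_\lambda(x,r)\le2^\lambda F_\lambda(x,2^{-i})\le2^\lambda S(x)L(r)\,\mu(B(x,r)).\qquad ∎$$

We also use the Riesz potential $U_d(x)=\int|x-y|^{-d}\,d\mu(y)$, with $U_0=1$. It is finite a.e. when $0<d<d_H$. To see this, take $d<d'<d_H$ and sum the bound $\mu(B(x,u))\le C_xu^{d'}$ over the dyadic annuli in $B(x,1)$. Outside this ball the integrand is at most $1$.

The dimensions in Theorem B satisfy

$$d_H\le P_\theta\le P\le N. \tag{4}$$

Indeed, for $\lambda>N$, Lemma 1 and (c) give $\mu(B(x,r))\ge c_xr^\lambda/L(r)$ with $c_x>0$ for a.e. $x$, so $P\le N$. The middle inequality is in (c). Finally, if $0<d<d_H$, then $F_d(x,r)\le r^dU_d(x)$. Thus $\dim_P^d\mu=d$, and Theorem A gives $d\le P_\theta$.

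*Proof of Theorem B.* Fix $\theta$. We may assume $P_\theta>0$. Choose

$$0<t<P_\theta,\qquad \lambda>\max\{N,s\},\qquad 0<d<d_H\quad(\text{or }d=0\text{ if }d_H=0).$$

Put

$$a=\frac{s-d}{\lambda-d}\in(0,1),\qquad E=a(\lambda-t).$$

Then $s=a\lambda+(1-a)d$, and $E>0$ by (4). Given $0<r<1$, let $h$ be the largest number with

$$h\le r\qquad\text{and}\qquad h^s\le r^t\delta^E .$$

Equivalently, $h^\beta=r^t$, where $\beta=\min\{t,\ st/(t+\theta E)\}$. We claim that, for every $u$,

$$
k^s_h(u)\ \le\ \phi^t_r(u)+r^t\big(\delta^{-t}k^\lambda_\delta(u)+u^{-d}\big). \tag{5}
$$

For $u\le\delta$ we have $k^s_h(u)\le k^t_r(u)=\phi^t_r(u)$. If $t\le s$, this follows from $h\le r$. If $t>s$, it follows from $h^s\le r^t$ and $u\le1$. For $u>\delta$,

$$k^s_h(u)\le r^t\delta^Eu^{-s}=r^t\big(\delta^{-t}k^\lambda_\delta(u)\big)^a\big(u^{-d}\big)^{1-a},$$

and $X^aY^{1-a}\le X+Y$ for $X,Y\ge0$. This proves (5).

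By (a), for a.e. $x$ there are arbitrarily small $r$ with $\Phi_t(x,r)\le r^t$. Since $\phi^t_r\ge(r/\delta)^t$ on $[0,\delta]$, these $r$ also satisfy $\mu(B(x,\delta))\le\delta^t$. Integrate (5) and apply Lemma 1 at scale $\delta$:

$$
F_s(x,h)\le\Phi_t(x,r)+r^t\big(\delta^{-t}F_\lambda(x,\delta)+U_d(x)\big)\le h^\beta\big(1+C_xL(\delta)+U_d(x)\big).
$$

As $1\le L(\delta)\le L(h)$, (b) yields

$$\dim_P^s\mu\ \ge\ \min\Big\{t,\ \frac{st}{t+\theta E}\Big\},\qquad E=\frac{(s-d)(\lambda-t)}{\lambda-d}.$$

Now let $t\uparrow P_\theta$, $d\to d_H$ and $\lambda\downarrow\max\{N,s\}$. If $N\ge s$, the limit is exactly the term indexed by $\theta$ in (2). If $N<s$, then $E\to s-P_\theta>0$, so the limit is $P_\theta$, which is at least that term. By (4), this also covers the case $N=d_H$. Taking the supremum over $\theta$ completes the proof. ∎

## 4. By-products

The proofs of both theorems are now complete. We finish by recovering some other results of [3]. The first is [3, Theorem 4.3(iii)]. It shows that Theorems A and B hold equally if $P_\theta$ is defined by windows of scales.

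**Proposition 2.** *$P_\theta$ is the supremum of the numbers $\tau\ge0$ such that, for a.e. $x$, there are arbitrarily small $r$ with*

$$\mu(B(x,u))\le u^\tau\qquad\text{for all }u\in[r,r^\theta]. \tag{6}$$

*In particular, $P_1=P$.*

*Proof.* For $u\in[r,\delta]$ we have $\phi^\tau_r\ge(r/u)^\tau$ on $[0,u]$. By (a), every $\tau\in[0,P_\theta)$ therefore has the stated property.

Conversely, let $\tau>0$ have the property, so that $\tau\le P\le n$. Let $0<t<\tau$. Checking the three branches gives

$$r^{-t}\phi^t_r(v)=\delta^{-t}k^n_\delta(v)+t\int_r^\delta u^{-t-1}\mathbf 1_{\{v\le u\}}\,du .$$

Hence, whenever (6) holds,

$$r^{-t}\Phi_t(x,r)\le\delta^{-t}F_n(x,\delta)+\frac{t}{\tau-t}\,\delta^{\tau-t}.$$

Choose $\lambda$ with $n<\lambda<n\tau/t$. By Jensen's inequality and Lemma 1, along these scales,

$$F_n(x,\delta)\le F_\lambda(x,\delta)^{n/\lambda}\le\big(C_xL(\delta)\delta^\tau\big)^{n/\lambda}=o(\delta^t).$$

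Thus $\liminf_{r\to0}r^{-t}\Phi_t(x,r)=0$ a.e., and $t\le P_\theta$. Let $t\uparrow\tau$. ∎

The next statement contains [3, Corollary 5.9] and the universal lower bound [3, Lemma 4.7]. Both are trivial when $P=0$.

**Corollary 3.** *Suppose that $P>0$ and $\dim_A(\operatorname{supp}\mu)\le N\le n$. For $0<s\le n$ and $0<\theta\le1$,*

$$\dim_P^s\mu\ge P\min\{1,s/N\}\ge P-\max\{0,N-s\},\qquad P_\theta\ge\frac{\theta NP}{N-(1-\theta)P}.$$

*Proof.* The profile is nondecreasing in $s$, so for the first assertion we may assume $s\le N$. If $s\le d_H$, then (4) and Theorem A give $\dim_P^s\mu=s\ge sP/N$. If $d_H<s$, use the term $\theta=1$ in (2), where $P_1=P$. Its denominator is at most $N(N-d_H)$, so again $\dim_P^s\mu\ge sP/N$. Also $sP/N\ge P-(N-s)$, because $P\le N$.

Taking $s=N$ and applying the harmonic-mean bound in (1), we get

$$P\le\dim_P^N\mu\le\frac{NP_\theta}{\theta N+(1-\theta)P_\theta}.$$

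This rearranges to the second assertion. ∎

Finally, for a nonempty analytic set $A\subset\mathbb R^n$, the quantities $\dim_P^sA$ and $\dim_{P,\theta}A$ are defined as suprema over probability measures with compact support in $A$. Each bound in (1) is a continuous nondecreasing function of $P_\theta$, so (1) passes to these suprema. As in Section 2, it follows that $\dim_P^sA=s$ if and only if $s\le\lim_{\theta\to0}\dim_{P,\theta}A$. This is [3, Theorem 8.3].

## References

1. N. Angelini, *Full packing dimensional projections of measures*, arXiv:2604.18222 (2026).
2. N. Angelini, *A threshold for full packing dimension of Hölder images of sets and measures*, arXiv:2609.11301 (2026).
3. N. Angelini, *Packing intermediate dimensions of measures and applications*, arXiv:2610.18929 (2026).
4. S. A. Burrell, K. J. Falconer and J. M. Fraser, *Projection theorems for intermediate dimensions*, J. Fractal Geom. 8 (2021), 95–116.
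5. K. J. Falconer, *A capacity approach to box and packing dimensions of projections and other images*, arXiv:1711.05316.
6. K. J. Falconer and J. D. Howroyd, *Packing dimensions of projections and dimension profiles*, Math. Proc. Cambridge Philos. Soc. 121 (1997), 269–286.
7. K. J. Falconer and P. Mattila, *The packing dimension of projections and sections of measures*, Math. Proc. Cambridge Philos. Soc. 119 (1996), 695–713.
8. L. Györfi, M. Kohler, A. Krzyżak and H. Walk, *A Distribution-Free Theory of Nonparametric Regression*, Springer, 2002.
9. Y. Xiao, *Packing dimension of the image of fractional Brownian motion*, Statist. Probab. Lett. 33 (1997), 379–387.
10. S. Zang, Y. Zhao, Y. Zhao and C. Zhou, *Sharp projection bounds for intermediate dimensions of measures*, arXiv:2610.32808 (2026).
11. S. Zhang, *Box dimension profiles and intermediate dimensions*, arXiv:2610.11928 (2026).

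**Further credit.** The scale $h$ and the exponent $E$ in Section 3 are those of [3, Proposition 5.4], which builds on [7]. The interpolation between exponents in (5) is in the spirit of Falconer's use of Hölder's inequality to compare box dimension profiles [5, Section 2.6].
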